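\documentclass[a4paper]{article}

\usepackage[inner=30mm,outer=30mm,textheight=225mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Enumerating Almost Normal Surfaces and \\
Recognising the 3-Sphere in Time $O(1.995^n)$}
\author{Claude}
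\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burton showed that the 3-sphere can be recognised by listing the vertex
surfaces of a triangulation in quadrilateral-octagon coordinates.
We prove that a closed orientable triangulation with $n$ tetrahedra has only
$O(1.995^n)$ such surfaces, normal and almost normal together, and we give a
deterministic algorithm that lists them in $O(1.995^n)$ time and polynomial
space. The best previous bound on their number, for normal surfaces alone, was
$O(3.303^n)$. As an application, we solve 3-sphere recognition and orientable
connected sum decomposition in $O(1.995^n)$ time, improving on the
$3^n\,\poly(n)$ bound of Casson. The algorithm works directly in Burton's
non-convex joint coordinates. We also give bounds for triangulations that have
boundary or are non-orientable.
\end{abstract}

\section{Introduction} \label{s-intro}

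Many algorithms in 3-manifold topology spend almost all of their time on a
single task: finding those vertices of a polytope that describe embedded
surfaces in a given triangulation. These are the \emph{admissible vertices} of
the \emph{projective solution space}. For the 3-sphere recognition algorithm
of Rubinstein and Thompson \cite{rubinstein,thompson}, the surfaces are built
from triangles, quadrilaterals and at most one octagon.

Extending work of Tollefson \cite{tollefson}, Burton \cite{quadoct} showed that
the triangles can be left out. For a triangulation with $n$ tetrahedra this
gives \emph{quadrilateral-octagon coordinates} of dimension $6n$, and Burton
proved that the admissible vertices in these coordinates suffice for 3-sphere
recognition. He also introduced \emph{joint coordinates} of dimension $3n$, in
which an octagon counts as a negative quadrilateral. Their solution space is
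not convex, and for this reason he set them aside as a tool for enumeration.

The gains reported in \cite{quadoct} are experimental. Our concern is the worst
case, where the best bounds known to us are the following.
\begin{itemize}
\item The 3-sphere can be recognised in $3^n\,\poly(n)$ time by Casson's
method, which solves linear programs for every way of choosing one
quadrilateral type in each tetrahedron \cite{jlr,schleimer}. The branching
algorithm of Burton and Ozlen \cite{unknot} is very fast in practice, but its
worst-case bound has the same base.
\item In quadrilateral coordinates, the number of admissible vertices is
$O(3.303^n)$ for closed triangulations and at most $4^n$ in general
\cite{asymptotic}.
\item These vertices can be listed in $4^n\,\poly(n)$ time by testing every
possible support. The tree traversal algorithm of \cite{tree} does much better
in practice, but we know of no smaller worst-case bound for it.
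\end{itemize}

In this paper we improve all three bounds. Throughout, we write
\[ \gamma = 2\,(63/64)^{1/6} = 1.9947\ldots \]
All of our algorithms are deterministic, and time is measured in bit
operations. The main results are:
\begin{itemize}
\item A closed orientable triangulation has $O(n\gamma^n)$ admissible vertices
in quadrilateral-octagon coordinates, and hence also in quadrilateral
coordinates. They can be listed in $\gamma^n\,\poly(n)$ time and polynomial
space. The same base $\gamma$ applies when there is a boundary of bounded size,
and base $3$ applies to every compact triangulation (Theorem~\ref{t-main}).
\item The 3-sphere can be recognised in $O(1.995^n)$ time and polynomial space
(Theorem~\ref{t-sphere}). The same time suffices for connected sum
decomposition of closed orientable manifolds, and for unknot recognition from a
triangulated knot complement (Corollary~\ref{c-more}).
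\end{itemize}

The closest earlier work concerns configurations in general position. In his
thesis \cite{thesis}, Burton modelled the constraint imposed by a tetrahedron
as a fan of three half-hyperplanes, and conjectured that $d-1$ such fans in
general position in $\R^d$ meet in at most $1+2^{d-1}$ rays. This was proved by
Adiprasito, Brinkmann, Padrol, Pat\'ak, Pat\'akov\'a and Sanyal
\cite{colourful}. Bihan \cite{bihan} proved a similar bound for the
non-degenerate solutions of a tropical system. We do not claim the base $2$ for
general position as new. There are three further steps to take.
\begin{enumerate}[(i)]
\item \emph{Real triangulations are not in general position.}
A closed triangulation imposes $n$ fan conditions on an $n$-dimensional space,
so every non-trivial normal surface is a degeneracy. We use the symplectic
relations of Neumann and Zagier \cite{nz} to show that each admissible vertex
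nevertheless survives a perturbation.
\item \emph{The base $2$ must be beaten.}
We prove the general position bound with a space of polynomials, following the
method used for the Sperner capacity of the cyclic triangle
\cite{blokhuis,cfgls}. Each edge of degree at most six then gives a relation
amongst these polynomials, and such edges are plentiful.
\item \emph{A count is not an algorithm.}
We introduce the tetrahedra one at a time and follow paths by pivoting, in the
manner of the tropical homotopy algorithms of Jensen \cite{jensen} and
Malajovich \cite{malajovich}. We arrange this so that the improved count also
bounds every intermediate stage.
\end{enumerate}
The non-convexity of joint coordinates causes no difficulty here, since an
octagon merely changes the sign of the right-hand side of a linear system.

The paper is organised as follows. Section~\ref{s-joint} recalls what we need
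from \cite{quadoct} and restates the problem in terms of linear algebra.
Section~\ref{s-orientable} studies the matching equations of an orientable
triangulation, and Section~\ref{s-count} proves the counting bounds.
Section~\ref{s-enum} presents the enumeration algorithm and the main theorem,
which we apply to 3-sphere recognition in Section~\ref{s-sphere}.
Section~\ref{s-notes} discusses the limits of the method.

\section{Almost Normal Surfaces and Joint Coordinates} \label{s-joint}

We follow the conventions of \cite{quadoct}, and cite its results using the
numbering of the arXiv version. Throughout, $\tri$ is a connected triangulation
of a compact 3-manifold, formed by gluing faces of tetrahedra
$\Delta_1,\ldots,\Delta_n$ in pairs. Faces of the same tetrahedron may be glued
together, and every vertex link is a sphere or a disc. The \emph{degree} $d_e$
of an edge $e$ is the number of tetrahedron edges that are identified to form
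it, so $\sum d_e = 6n$.

Each tetrahedron has three quadrilateral types and three octagon types. We
number them $1,2,3$ (read modulo $3$) so that an octagon of type $t$ meets
twice the two edges that a quadrilateral of type $t$ misses. The numbers of
quadrilaterals and octagons in a surface form vectors $\bq,\bk\in\R^{3n}$,
indexed by pairs $(i,t)$. The \emph{joint vector} of the surface is $\bq-\bk$.

\begin{definition}[Matching Matrix]
Let $e$ be a non-boundary edge. Label its ends as upper and lower, and choose a
direction of travel around it. Each time we pass through a tetrahedron on the
way around $e$, one quadrilateral type rises, one falls, and one misses that
copy of $e$. Let $A^e_{i,t}$ be the number of times that type $t$ in $\Delta_i$
rises, minus the number of times that it falls.

The \emph{matching matrix} $A$ has these entries, with a row for each $e$ and a
column $\ba_{i,t}$ for each $(i,t)$. We write $A^e_i$ for the triple
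$(A^e_{i,1},A^e_{i,2},A^e_{i,3})$.
\end{definition}

It is immediate from the definition that
\begin{equation} \label{e-zerosum}
\ba_{i,1}+\ba_{i,2}+\ba_{i,3}=\mathbf{0} \quad\text{for every $i$.}
\end{equation}
The quadrilateral-octagon matching equations are $A(\bq-\bk)=\mathbf{0}$; see
the proof of \cite[Theorem~8.5]{quadoct}.

\begin{definition}[Admissible Vertex]
The \emph{quadrilateral-octagon projective solution space} is the polytope of
all $(\bq,\bk)\geq\mathbf{0}$ with $A(\bq-\bk)=\mathbf{0}$ whose coordinates sum
to one. A vertex of this polytope is \emph{admissible} if it has at most one
non-zero coordinate in each tetrahedron, and at most one non-zero octagonal
coordinate in total.
\end{definition}

The admissible vertices with $\bk=\mathbf{0}$ are exactly the admissible
vertices in Tollefson's quadrilateral coordinates.

By \cite[Lemma~4.2, Theorem~4.5 and the proof of Theorem~5.5]{quadoct}, the
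smallest positive integer multiple of an admissible vertex represents a unique
embedded surface with no vertex linking components (possibly with several
parallel octagons). We call this the \emph{canonical surface} of the vertex. It
is connected, since its components would otherwise give smaller integer points
on the same ray. Its triangular coordinates are found by solving the standard
matching equations and subtracting as many vertex links as possible. Its Euler
characteristic is linear in the resulting standard vector, and so can be
computed in polynomial time.

We regard columns as labelled by their positions $(i,t)$, even when two of them
are equal as vectors.

\begin{definition}[Basic Solution]
A set of columns is \emph{rainbow} if no two of them share the same index $i$.
A \emph{basic solution} for a vector $\bc$ is a vector $\bx\geq\mathbf{0}$ with
$A\bx=\bc$, such that the columns in the support of $\bx$ are rainbow and
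linearly independent.
\end{definition}

\begin{lemma} \label{l-basic}
Up to positive scaling, the joint vectors of the admissible vertices are
precisely the vectors $\bx+\delta\,\mathbf{e}_{j,t}$. Here $\mathbf{e}_{j,t}$ is
a unit vector, $\delta=\pm1$, and $\bx$ is a basic solution for
$-\delta\,\ba_{j,t}$ that vanishes on $\Delta_j$.
\end{lemma}

\begin{proof}
A point of the polytope is a vertex if and only if the columns of $[A\ {-A}]$
in its support satisfy only one linear relation, up to scale. This relation
involves all of these columns, so deleting any one leaves an independent set.

Given an admissible vertex, let $(j,t)$ be the position of the negative entry
in its joint vector if there is one, and of any positive entry otherwise. Scale
so that this entry is $\delta=\pm1$. The remaining entries form the required
$\bx$. Conversely, given $\bx$, the positive and negative parts of
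$\bx+\delta\,\mathbf{e}_{j,t}$ satisfy the matching equations and the
admissibility constraints, and their support carries only one relation.
\end{proof}

An admissible vertex is determined by its joint vector. Our problem is
therefore to find the basic solutions for the $6n$ right-hand sides
$\pm\ba_{j,t}$.

\section{Orientable Triangulations} \label{s-orientable}

In this section $\tri$ is oriented. Our aim is to show that the support of any
basic solution can be completed to a rainbow basis for the column space of $A$.
The first two lemmas are known, and we include their short proofs to cover the
case with boundary.

The orientation-preserving symmetries of a tetrahedron are transitive on its
edges and permute its quadrilateral types cyclically. We may therefore number
the types compatibly with the orientation, and travel around each edge
according to the right-hand rule, so that the following holds. A tetrahedron
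edge missed by type $t$ contributes to its row the triple $u_t$, which has $+1$
in position $t+1$, $-1$ in position $t-1$ and $0$ in position $t$. That is,
\begin{equation} \label{e-entries}
A^e_{i,t} = \mu^e_{i,t-1}-\mu^e_{i,t+1},
\end{equation}
where $\mu^e_{i,t}\in\{0,1,2\}$ counts the copies of $e$ amongst the two edges
of $\Delta_i$ missed by type $t$.

For triples $z,z'$ that each sum to zero, put
$\omega(z,z')=z_tz'_{t+1}-z_{t+1}z'_t$. This does not depend on $t$.

\begin{lemma}[Neumann and Zagier \cite{nz}] \label{l-nz}
If $z$ and $z'$ lie in the row space of $A$, with triples $z_i$ and $z'_i$ in
$\Delta_i$, then $\sum_i\omega(z_i,z'_i)=0$.
\end{lemma}

\begin{proof}
It suffices to consider the rows of two edges $e,e'$. We have
$\omega(u_t,u_t)=0$ and $\omega(u_t,u_{t\pm1})=\pm1$. The sum is therefore a
signed count of the ordered pairs of adjacent tetrahedron edges that represent
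$e$ and $e'$. Each pair lies in a unique face of its tetrahedron, and the sign
records their order around the oriented boundary of that face. Since $e$ is not
a boundary edge, this face is glued to another with the opposite orientation.
The terms thus cancel in pairs.
\end{proof}

\begin{definition}[Boundary Size]
The \emph{boundary size} of $\tri$ is $\beta=(e_\partial-v_\partial)/2$, where
$e_\partial$ and $v_\partial$ count boundary edges and boundary vertices.
\end{definition}

For example, $\beta=0$ if $\tri$ is closed, and $\beta=1$ if its boundary is a
one-vertex torus. The closed case of the next lemma appears in \cite{tillmann}.

\begin{lemma} \label{l-rank}
The matrix $A$ has rank $r=n-\beta$.
\end{lemma}

\begin{proof}
Give each non-boundary edge a real weight, and each boundary edge weight zero.
By (\ref{e-entries}), the corresponding combination of rows vanishes if and
only if, in every tetrahedron, the three pairs of opposite edges have equal
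total weight. Within one tetrahedron this means that the weight of each edge
$PQ$ is $f(P)+f(Q)$, for a unique function $f$ on the four corners. The value
of $f$ at a corner can be computed from any face containing it, and so $f$
descends to the vertices of $\tri$. It vanishes on boundary faces. Conversely,
every function on the vertices that vanishes on the boundary arises in this
way.

Suppose $\tri$ has $v$ vertices, $E$ edges and $f_\partial$ boundary faces. We
have shown that $r=(E-e_\partial)-(v-v_\partial)$. There are $2n+f_\partial/2$
faces, and the Euler characteristic of the manifold is half that of its
boundary. Hence
\[ v-E+n+f_\partial/2 = (v_\partial-e_\partial+f_\partial)/2 . \]
This gives $E-v=n+\beta$, and so $r=n-\beta$.
\end{proof}

From now on, whenever $\tri$ is orientable we keep only $r$ linearly
independent rows of $A$. This does not change the relations between columns.
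The following lemma is a variant of a device used by Dimofte and Garoufalidis
\cite{dg}, who choose quadrilateral types to make a block of the
Neumann--Zagier matrix invertible.

\begin{lemma}[Extension] \label{l-extend}
Every linearly independent rainbow set of columns is contained in a rainbow
basis of $\R^r$.
\end{lemma}

\begin{proof}
Enlarge the set to a maximal independent rainbow set
$\{\ba_{i,t_i} \mid i\in I\}$, and suppose that $|I|<r$. Then some non-zero $z$
in the row space vanishes in every position $(i,t_i)$. By maximality, every
column from a tetrahedron outside $I$ lies in the span of our set, and so
$z_i=0$ for $i\notin I$. For $i\in I$ the triple $z_i$ sums to zero, and so
$z_i=\lambda_iu_{t_i}$ for some $\lambda_i\in\R$.

Lemma~\ref{l-nz} now gives, for each row $e$,
\[ 0=\sum_i\omega(A^e_i,z_i)=\sum_{i\in I}\lambda_iA^e_{i,t_i}. \]
In other words, $\sum\lambda_i\ba_{i,t_i}=\mathbf{0}$. By independence every
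$\lambda_i$ is zero, which contradicts $z\neq0$.
\end{proof}

\section{Counting Rainbow Bases} \label{s-count}

Here we bound the number of rainbow bases whose cone contains a given vector.
For the sake of the algorithm in Section~\ref{s-enum}, we allow the bases to
include some fixed vectors whose coefficients may have either sign.

\begin{definition}[Positive Choices]
Let $L$ be a finite set, and for each $i\in L$ let
$\ba_{i,1},\ba_{i,2},\ba_{i,3}$ be vectors in $\R^m$ that sum to zero. Let $F$
be a list of $m-|L|$ further vectors, and let $\bb\in\R^m$. We define
$\Phi(L,F,\bb)$ to be the set of all $\sigma\in\{1,2,3\}^L$ for which:
\begin{enumerate}[(i)]
\item the vectors $\ba_{i,\sigma_i}$ ($i\in L$) together with $F$ form a basis
of $\R^m$;
\item when $\bb$ is expanded in this basis, every $\ba_{i,\sigma_i}$ has a
strictly positive coefficient.
\end{enumerate}
\end{definition}

We view $\Phi(L,F,\bb)$ as a set of points in $\R^L$, with coordinates $y_i$.
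A polynomial is \emph{multilinear} if it has degree at most one in each $y_i$.
The inequality in the next lemma is essentially that of \cite{colourful,bihan}.
It is the statement about polynomials that allows us to go further.

\begin{lemma} \label{l-poly}
Every real function on $\Phi=\Phi(L,F,\bb)$ is the restriction of a multilinear
polynomial. In particular, $|\Phi|\leq2^{|L|}$.
\end{lemma}

\begin{proof}
Assign real costs $w_{i,t}$ with $w_{i,1}+w_{i,2}+w_{i,3}=0$ for each $i$. For
$\sigma\in\Phi$, let $\lambda_\sigma$ be the linear functional that vanishes on
$F$ and sends each $\ba_{i,\sigma_i}$ to $w_{i,\sigma_i}$. Define the
\emph{reduced costs}
\[ \bar w^\sigma_{i,t}=w_{i,t}-\lambda_\sigma(\ba_{i,t}). \]
For fixed $i$ these sum to zero, and $\bar w^\sigma_{i,\sigma_i}=0$. If
$t\neq\sigma_i$ then $\bar w^\sigma_{i,t}$ is a non-zero linear function of the
costs, since we can move cost between the two types other than $\sigma_i$
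without changing $\lambda_\sigma$. We choose the costs so that none of these
finitely many functions vanishes. Then for each $\sigma$ and $i$, exactly one
type $o_i(\sigma)$ has negative reduced cost, and exactly one has positive
reduced cost. Put
\[ P_\sigma(y)=\prod_{i\in L}\bigl(y_i-o_i(\sigma)\bigr). \]
This polynomial is multilinear, and $P_\sigma(\sigma)\neq0$.

Now let $\tau\in\Phi$, and let $x_i>0$ be the coefficient of $\ba_{i,\tau_i}$ in
the corresponding expansion of $\bb$. Applying $\lambda_\tau$ and
$\lambda_\sigma$ to this expansion gives
\[ \lambda_\tau(\bb)-\lambda_\sigma(\bb)
   =\sum_{i\in L}x_i\,\bar w^\sigma_{i,\tau_i}. \]
If $P_\sigma(\tau)\neq0$ then no term on the right is negative. If moreover
$\tau\neq\sigma$ then some term is positive. Therefore, if we order $\Phi$ by
the value of $\lambda_\sigma(\bb)$, the matrix $(P_\sigma(\tau))$ is triangular
with non-zero diagonal. It follows that the $P_\sigma$ span all functions on
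$\Phi$.
\end{proof}

For the rest of this section, $\tri$ is oriented with $n\geq3$ tetrahedra, and
the vectors $\ba_{i,t}\in\R^r$ are the columns of $A$.

\begin{definition}[Short Row]
For a row $e$ of $A$, let $W_e=\{i \mid A^e_i\neq0\}$. The row is \emph{short}
if the edge $e$ has degree $d_e\leq6$.
\end{definition}

Note that $1\leq|W_e|\leq d_e$. Since a tetrahedron has six edges, each $i$
lies in at most six of the sets $W_e$.

\begin{lemma} \label{l-signs}
For each short row $e$ there is a sign $s_e=\pm1$ such that, for every
$i\in W_e$, the triple $s_eA^e_i$ has exactly one positive entry.
\end{lemma}

\begin{proof}
A non-zero triple that sums to zero and contains a zero has exactly one
positive entry, whichever sign we choose. If it contains no zero then one of
the two signs works. It is therefore enough to show that at most one triple
$A^e_i$ contains no zero.

By (\ref{e-entries}), such a triple has
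$\{\mu^e_{i,1},\mu^e_{i,2},\mu^e_{i,3}\}=\{0,1,2\}$. Then $\Delta_i$ contains
three copies of $e$, two of which are opposite, and so every face of $\Delta_i$
contains $e$. If there were two such tetrahedra, they would account for the
whole degree of $e$. Their faces could then only be glued amongst themselves,
which is impossible because $\tri$ is connected and $n\geq3$.
\end{proof}

We will use Shearer's inequality \cite{shearer} in the following form. Let
$\mathcal{S}$ be a family of subsets of $L$, and let $U_1,\ldots,U_N$ be subsets
of $L$, not necessarily distinct, that cover each element exactly six times.
Then
\[ |\mathcal{S}|^6\leq\prod_{h=1}^N
   \bigl|\{S\cap U_h \mid S\in\mathcal{S}\}\bigr|. \]

\begin{lemma} \label{l-sparse}
Let $j\in\{1,\ldots,n\}$ and $L\subseteq\{1,\ldots,n\}$. Suppose that every
vector in $F$ is a linear combination of columns $\ba_{i,t}$ with $i\notin L$,
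and that $s_eb_e>0$ for every short row $e$ with $j\notin W_e$. Then
\[ |\Phi(L,F,\bb)|\leq2^{\beta+1}\gamma^n. \]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi(L,F,\bb)$. Call a short row \emph{enclosed} if
$W_e\subseteq L\setminus\{j\}$. We first show that each enclosed row gives a
relation amongst the polynomials of Lemma~\ref{l-poly}.

Let $e$ be enclosed, and for $i\in W_e$ let $o_{e,i}$ be the position of the
positive entry of $s_eA^e_i$. All vectors in $F$ vanish in coordinate $e$. For
any $\sigma\in\Phi$ we therefore have
\[ \sum_{i\in W_e}x_i\,s_eA^e_{i,\sigma_i}=s_eb_e>0 \]
with every $x_i>0$, and so $\sigma_i=o_{e,i}$ for some $i\in W_e$. That is, the
polynomial $\prod_{i\in W_e}(y_i-o_{e,i})$ vanishes on $\Phi$.

If $W_e\subseteq S\subseteq L$, we can multiply this polynomial by the $y_i$
with $i\in S\setminus W_e$. We find that $\prod_{i\in S}y_i$ agrees on $\Phi$
with a multilinear polynomial of lower degree. Let $\mathcal{S}$ be the family
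of subsets of $L$ that contain no enclosed $W_e$. By Lemma~\ref{l-poly} and
induction on degree, the monomials indexed by $\mathcal{S}$ span all functions
on $\Phi$. Hence $|\Phi|\leq|\mathcal{S}|$.

Put $\pi_e=1-2^{-|W_e|}$, so that $1/2\leq\pi_e<1$. We apply Shearer's
inequality to the enclosed sets $W_e$, padded with singletons so that each
element of $L$ is covered exactly six times. This gives
\[ |\Phi|\leq2^{|L|}\prod_{e\text{ enclosed}}\pi_e^{1/6}. \]
At most $n-|L|+1$ indices lie outside $L\setminus\{j\}$, and so at most
$6(n-|L|+1)$ short rows are not enclosed. Therefore
\begin{equation} \label{e-product}
|\Phi|\leq2^{n+1}\prod_{e\text{ short}}\pi_e^{1/6}.
\end{equation}

It remains to estimate this product. For $1\leq d\leq6$, Bernoulli's inequality
and the bound $2^{6-d}\geq7-d$ give
\[ 1-2^{-d}\leq(63/64)^{2^{6-d}}\leq(63/64)^{7-d}. \]
Thus $\pi_e\leq(63/64)^{7-d_e}$ for each short row. The other rows have
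$7-d_e\leq0$, so summing over all $r$ rows shows that
\[ \sum_{e\text{ short}}(7-d_e)\geq7r-6n=n-7\beta. \]
Substituting into (\ref{e-product}), we obtain
$|\Phi|\leq2\,(64/63)^{7\beta/6}\,\gamma^n\leq2^{\beta+1}\gamma^n$.
\end{proof}

\section{The Enumeration Algorithm} \label{s-enum}

We first solve an abstract version of the enumeration problem, and return to
triangulations in Section~\ref{s-enum-main}.

\begin{definition}[Square System]
A \emph{square system} consists of $m$ triples $\ba_{i,1},\ba_{i,2},\ba_{i,3}$
of columns in $\Z^m$, each summing to zero, together with a vector
$\bc\in\Z^m$ and signs $s_1,\ldots,s_m$. A basic solution for $\bc$ is
\emph{extendable} if its support lies in a rainbow basis of $\R^m$.
\end{definition}

Our task is to list the extendable basic solutions. If $m=0$ then the only
solution is the empty vector, so we assume that $m\geq1$.

Everything rests on one operation. Suppose a basis contains $\ba_{i,t}$, and
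expand the three vectors of the $i$th triple in this basis. Their coefficients
on $\ba_{i,t}$ sum to zero and one of them equals $1$, so some $\ba_{i,t'}$ has
a negative coefficient. We exchange $\ba_{i,t}$ for $\ba_{i,t'}$, taking the
smallest such $t'$, and call this \emph{pivoting at $i$}. The result is again a
basis, and it has two properties:
\begin{itemize}
\item For every vector, the coefficient in position $i$ is multiplied by a
fixed negative number.
\item If this coefficient is zero, then all of the coefficients of the vector
are unchanged.
\end{itemize}

\subsection{Auxiliary Vectors and Perturbation}

Until the $l$th triple is introduced, its place in the basis will be held by an
auxiliary vector $\bg_l$. List the columns as $\ba^{(1)},\ldots,\ba^{(3m)}$,
where $\ba^{(3i-3+t)}=\ba_{i,t}$. Let $H$ be a positive integer bounding the
absolute value of every determinant formed from $m$ of these columns. Put
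$\theta=(3m)^mH+1$, and define
\[ \bg_l=\sum_{h=3l-2}^{3m}\theta^{\,lh}\,\ba^{(h)}
   \qquad(l=1,\ldots,m). \]
The use of the powers $\theta^{lh}$ in place of random coefficients follows
Gabizon and Raz \cite{gr}. Note that $\bg_l$ involves only the triples
$l,\ldots,m$.

For a word $\sigma\in\{1,2,3\}^l$ of length $0\leq l\leq m$, write
\[ B(\sigma)=(\ba_{1,\sigma_1},\ldots,\ba_{l,\sigma_l},
   \bg_{l+1},\ldots,\bg_m). \]
We call $\sigma$ \emph{regular} if $B(\sigma)$ is a basis of $\R^m$.

\begin{lemma} \label{l-regular}
Every prefix of a regular word is regular.
\end{lemma}

\begin{proof}
Let $\sigma$ have length $l$. Call a sequence $(h_{l+1},\ldots,h_m)$ a
\emph{completion} of $\sigma$ if the columns $\ba^{(h_u)}$ complete
$\ba_{1,\sigma_1},\ldots,\ba_{l,\sigma_l}$ to a basis. Call it \emph{late} if
$h_u\geq3u-2$ for every $u$. We claim that $\sigma$ is regular if and only if it
has a late completion.

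By multilinearity, $\det B(\sigma)$ is a sum over the late completions. Each
term is $\theta^{\sum uh_u}$ times a non-zero integer of absolute value at most
$H$. If there are no late completions then the determinant is zero.

Suppose that there is one. Choosing columns greedily from the highest index
downwards gives a completion $h^*_{l+1}<\dots<h^*_m$. By the usual property of
greedy bases, $h^*$ is termwise at least as large as any other increasing
completion. A late completion remains late when it is sorted, and so $h^*$ is
late. By the rearrangement inequality, $h^*$ is the only completion that
maximises $\sum uh_u$. Since there are at most $(3m)^m$ terms and
$\theta>(3m)^mH$, the term for $h^*$ outweighs all of the others together. This
proves the claim.

Finally, if $l\geq1$ and $\sigma$ has a late completion, then prepending the
index of $\ba_{l,\sigma_l}$ gives a late completion of
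$(\sigma_1,\ldots,\sigma_{l-1})$.
\end{proof}

If the empty word is not regular then there is no rainbow basis, and we have
nothing to list. We therefore assume that it is regular.

Let $V$ consist of all the columns and all the $\bg_l$. Let $H'$ be a positive
integer bounding the absolute value of every determinant formed from members of
$V$ and unit vectors. Put $\varepsilon=1/(H'+2)$, and perturb $\bc$ to
\[ \bb=\bc+(s_1\varepsilon,\,s_2\varepsilon^2,\,\ldots,\,s_m\varepsilon^m). \]
Taking $H$ and $H'$ from Hadamard's inequality, all of these numbers have bit
length polynomial in the size of the system.

\begin{lemma} \label{l-generic}
The vector $\bb$ lies in no proper subspace spanned by members of $V$.
Moreover, in any basis drawn from $V$, each positive coefficient of $\bc$
remains positive for $\bb$.
\end{lemma}

\begin{proof}
Since $V$ spans $\R^m$, each such subspace lies in the kernel of a non-zero
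functional $\lambda=\det(\bv_1,\ldots,\bv_{m-1},\,\cdot\,)$ with
$\bv_i\in V$. We can write
$\lambda(\bb)=\lambda(\bc)+\sum_{u=1}^m\nu_u\varepsilon^u$. Here $\lambda(\bc)$
is an integer, and the $\nu_u$ are integers with $|\nu_u|\leq H'$ that are not
all zero. Because $H'\varepsilon/(1-\varepsilon)<1$, the first non-zero term
determines the sign. Hence $\lambda(\bb)\neq0$, and $\lambda(\bb)$ has the sign
of $\lambda(\bc)$ whenever the latter is non-zero. The second statement follows
by Cramer's rule.
\end{proof}

We call a word $\sigma$ of length $l$ \emph{feasible} if it is regular and the
first $l$ coefficients of $\bb$ in the basis $B(\sigma)$ are non-negative. By
Lemma~\ref{l-generic} they are then positive. The next lemma shows that the
perturbation loses nothing. Its proof is a form of B\'ar\'any's colourful
Carath\'eodory theorem \cite{barany}.

\begin{lemma} \label{l-survive}
Every extendable basic solution is the expansion of $\bc$ in $B(\sigma)$ for
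some feasible word $\sigma$ of length $m$.
\end{lemma}

\begin{proof}
Let $I$ be the set of columns in the support of the solution. We work in the
quotient of $\R^m$ by the span of $I$, which has dimension $m'=m-|I|$. The $m'$
triples that do not meet $I$ still sum to zero, and by extendability they
contain a rainbow basis of the quotient. Let $C$ be the union of the closed
cones spanned by all such bases. We claim that the image $\bar\bb$ of $\bb$ lies
in $C$. This is trivial if $m'=0$.

Otherwise, by Lemma~\ref{l-generic}, $\bar\bb$ lies in no proper subspace
spanned by columns. We can therefore choose a point inside one of the cones so
that the segment from this point to $\bar\bb$ avoids every subspace spanned by
$m'-2$ columns. Let $\by$ be the last point of the segment that lies in $C$, and
suppose that $\by\neq\bar\bb$. In a rainbow basis whose cone contains $\by$, at
most one coefficient of $\by$ vanishes. Since the segment leaves the cone at
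$\by$, exactly one vanishes, and it turns negative just beyond $\by$. Pivoting
at this position gives a cone that contains the points just beyond $\by$. This
contradiction proves the claim.

Take a rainbow basis of the quotient whose cone contains $\bar\bb$, and adjoin
$I$ to obtain a rainbow basis $B(\sigma)$ of $\R^m$. The coefficients of $\bb$
outside $I$ are non-negative by construction. The expansion of $\bc$ in this
basis is the given solution, which is positive on $I$. By
Lemma~\ref{l-generic} the coefficients of $\bb$ on $I$ are positive also, and so
$\sigma$ is feasible.
\end{proof}

\subsection{The Search Tree}

To bring a column $\ba_{l+1,t}$ into the basis, we raise its coefficient
continuously from zero and pivot whenever necessary. The following definition
records the bases that we might meet along the way.

\begin{definition}[Node]
Let $\sigma$ be a regular word of length $l<m$, and let $t\in\{1,2,3\}$.
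Consider those $v\geq0$ for which the first $l$ coefficients of
$\bb-v\,\ba_{l+1,t}$ in the basis $B(\sigma)$ are all non-negative. They form a
closed interval. If this interval is non-empty then we call $(\sigma,t)$ a
\emph{node} of \emph{length} $l$, and we call the least such $v$ its
\emph{height}.
\end{definition}

A node $(\sigma,t)$ has height zero precisely when $\sigma$ is feasible. There
are three nodes of length zero, which we call the \emph{roots}.

\begin{lemma} \label{l-node}
If $(\sigma_1,\ldots,\sigma_l)$ is feasible and $l\geq1$, then
$((\sigma_1,\ldots,\sigma_{l-1}),\sigma_l)$ is a node.
\end{lemma}

\begin{proof}
The prefix is regular by Lemma~\ref{l-regular}. Take $v$ to be the coefficient
of $\ba_{l,\sigma_l}$ when $\bb$ is expanded in
$B(\sigma_1,\ldots,\sigma_l)$. Subtracting this term leaves an expansion in
$B(\sigma_1,\ldots,\sigma_{l-1})$ with the same first $l-1$ coefficients.
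\end{proof}

We now give each node $(\sigma,t)$ of length $l\geq1$ a \emph{parent}.
\begin{itemize}
\item If the height is zero, then the parent is the node of length $l-1$ given
by Lemma~\ref{l-node}.
\item If the height is $v>0$, expand $\by=\bb-v\,\ba_{l+1,t}$ in $B(\sigma)$.
For some $i\leq l$, the $i$th coefficient is zero and turns negative when $v$
decreases. No other coefficient is zero, since otherwise $\bb$ would lie in the
span of $m-1$ members of $V$. We call $i$ the \emph{blocking index}. Pivoting at
$i$ gives a regular word $\sigma^*$, for which the first $l$ coefficients are
all positive when $v$ is decreased slightly. Thus $(\sigma^*,t)$ is a node of
smaller height, and we take it as the parent.
\end{itemize}
Passing to the parent decreases the pair (length, height) lexicographically.
The nodes therefore form three trees, one for each root.

\begin{algorithm}[Solving a Square System] \label{a-square}
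Given a square system, proceed as follows.
\begin{enumerate}
\item Compute $\bg_1,\ldots,\bg_m$. Stop if they are linearly dependent, and
otherwise compute $\bb$.
\item Traverse the three trees depth first, using reverse search \cite{avis}.
A child of $(\sigma,t)$ either differs from it in one letter of $\sigma$, or has
the form $(\sigma t,t')$. To find the children, test whether each of these
candidates is a node, and if so compute its parent.
\item At each node $(\sigma,t)$ of length $m-1$, test whether the word
$\sigma t$ is feasible. If it is, expand $\bc$ in $B(\sigma t)$, and output the
result if it is non-negative.
\end{enumerate}
\end{algorithm}

\begin{theorem} \label{t-square}
Suppose that $|\Phi(L,F,\bb)|\leq N$ whenever $L\subseteq\{1,\ldots,m\}$ and $F$
consists of linear combinations of columns from triples outside $L$. Then there
are at most $N$ extendable basic solutions. Algorithm~\ref{a-square} lists them
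all, possibly with repetitions. It uses polynomial space, and its running time
is at most $N+1$ times a polynomial in the size of the system.
\end{theorem}

\begin{proof}
Every output is an extendable basic solution. By Lemmas~\ref{l-survive}
and~\ref{l-node}, every extendable basic solution is output.

The feasible words of length $l$ form the set
$\Phi(\{1,\ldots,l\},(\bg_{l+1},\ldots,\bg_m),\bb)$, and so there are at most
$N$ of them. Taking $l=m$ bounds the number of solutions. It also follows that
at most $3mN$ nodes have height zero.

Now consider a node $(\sigma,t)$ of length $l$ and positive height, with
blocking index $i$. Put
\[ L=\{1,\ldots,l\}\setminus\{i\},\qquad
   F=(\ba_{l+1,t},\bg_{l+1},\ldots,\bg_m). \]
Then $\bb$ is a linear combination of the $\ba_{u,\sigma_u}$ for $u\in L$, with
positive coefficients, and the vectors of $F$. These are $m$ members of $V$, so
they form a basis by Lemma~\ref{l-generic}. Hence the restriction of $\sigma$ to
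$L$ lies in $\Phi(L,F,\bb)$. Allowing for the choices of $l$, $i$, $t$ and
$\sigma_i$, we find at most $9m^2N$ nodes of positive height.

Each node has at most $2m+3$ candidate children, and each test is a piece of
rational linear algebra on numbers of polynomial length. We can backtrack by
recomputing the parent and moving to its next candidate, so no stack is needed.
\end{proof}

\subsection{Enumerating Admissible Vertices} \label{s-enum-main}

We can now prove the main theorem. The polynomials in its statement do not
depend on $\beta$.

\begin{theorem} \label{t-main}
Let $\tri$ be a connected compact 3-manifold triangulation with $n$ tetrahedra,
and consider the admissible vertices of its quadrilateral-octagon projective
solution space.
\begin{enumerate}[(i)]
\item If $\tri$ is orientable with boundary size $\beta$, then there are at most
$24\,n^{\beta+1}\gamma^n$ admissible vertices, and they can be listed in
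$n^\beta\gamma^n\,\poly(n)$ time. In particular, both bounds are $O(1.995^n)$
when $\tri$ is closed and orientable.
\item In every case there are at most $2n\cdot3^n$ admissible vertices, and they
can be listed in $3^n\,\poly(n)$ time.
\end{enumerate}
Both algorithms are deterministic and use polynomial space. They may list a
vertex more than once.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-basic} it suffices, for each of the $6n$ vectors
$\bc=\pm\ba_{j,t}$, to find the basic solutions for $\bc$ that vanish on
$\Delta_j$. In what follows we discard any solution that does not vanish there.

For (i), suppose first that $n\geq3$. For each set $K$ of $r=n-\beta$
tetrahedra, form a square system from $\bc$ and the columns of $K$. Use the
signs of Lemma~\ref{l-signs} on the short rows, and $+1$ on the others. By
Lemma~\ref{l-extend}, every basic solution for $\bc$ is an extendable basic
solution in at least one of these $\binom{n}{\beta}$ systems.

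If $e$ is a short row with $j\notin W_e$ then $c_e=0$, and so $s_eb_e>0$.
Lemma~\ref{l-sparse} therefore shows that Theorem~\ref{t-square} applies with
$N=2^{\beta+1}\gamma^n$. Since $2^\beta\binom{n}{\beta}\leq2n^\beta$, the total
number of solutions is at most
\[ 6n\binom{n}{\beta}2^{\beta+1}\gamma^n\leq24\,n^{\beta+1}\gamma^n, \]
and the running time follows in the same way. If $n\leq2$ then we use arbitrary
signs and $N=2^r\leq4$ from Lemma~\ref{l-poly}, which gives the same bound.

For (ii), let $K$ range over all sets of tetrahedra that omit $\Delta_j$, and
put $m=|K|$. We seek the basic solutions whose support meets precisely the
tetrahedra of $K$. Suppose $A$ has $R$ rows, and let $P$ be the $m\times R$
matrix with entries $P_{u,h}=\theta^{uh}$. Here $\theta$ is an integer greater
than $R^m$ times a bound on the $m\times m$ minors of $A$.

Let $D$ be a matrix formed from $m$ independent columns of $A$. Expanding by
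rows, $\det(PD)$ is a sum over the sequences $(h_1,\ldots,h_m)$ of independent
rows of $D$. Each term is $\theta^{\sum uh_u}$ times the corresponding minor. As
in Lemma~\ref{l-regular}, the greedy sequence gives a unique dominant term, and
so $\det(PD)\neq0$.

Each solution that we seek is therefore an extendable basic solution of the
square system formed from $P\bc$ and the vectors $P\ba_{i,t}$ with $i\in K$,
using arbitrary signs. We solve this system and keep those outputs that satisfy
$A\bx=\bc$, each of which is a basic solution for $\bc$. By Lemma~\ref{l-poly}
we may take $N=2^{|K|}$. Summing over $K$ gives $3^{n-1}$ for each of the $6n$
right-hand sides.
\end{proof}

If exponential space is available, the repetitions can be removed by sorting
within the same time bounds.

\section{3-Sphere Recognition} \label{s-sphere}

We now insert Theorem~\ref{t-main} into the standard recognition algorithm
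\cite{jr,quadoct,regina}. Recall that a closed triangulation is
\emph{0-efficient} if its only normal 2-spheres are vertex links. We rely on two
published results.

\begin{theorem}[Jaco and Rubinstein] \label{t-crush}
Let $\tri$ be a closed orientable triangulation, and let $S$ be a normal
2-sphere that is not a vertex link. From the quadrilateral coordinates of $S$
one can construct in polynomial time a closed triangulation with fewer
tetrahedra, which may be empty or disconnected. Its underlying manifold is
obtained from that of $\tri$ by undoing connected sums and deleting components
homeomorphic to $S^3$, $\R P^3$, $L(3,1)$ or $S^2\times S^1$.
\end{theorem}

This operation is called \emph{crushing} $S$ \cite{jr}. See
\cite[Theorem~2]{crushing} for the statement in this form, and \cite{unknot} for
the running time.

\begin{theorem}[Burton {\cite[Theorem~5.5]{quadoct}}] \label{t-burton}
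A closed orientable 0-efficient triangulation represents the 3-sphere if and
only if it has more than one vertex, or contains an octagonal almost normal
2-sphere whose quadrilateral-octagon vector is a positive multiple of a vertex
of the projective solution space.
\end{theorem}

We also need to find the spheres to crush. The following lemma is well known,
and its proof is the convexity argument of \cite{quadoct}.

\begin{lemma} \label{l-chi}
Suppose that a compact triangulation contains a connected normal surface $S$
that is not a vertex link and has $\chi(S)>0$. Then some admissible vertex with
no octagons has a canonical surface of positive Euler characteristic.
\end{lemma}

\begin{proof}
The vector $\bq(S)$ is non-zero. It is a positive combination of vertices of the
quadrilateral projective solution space whose supports lie within its own, and
these vertices are admissible. Write $\bq(S)=\sum\lambda_i\bq(S_i)$, where the
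$S_i$ are their canonical surfaces and $\lambda_i>0$. Two solutions to the
standard matching equations with the same quadrilateral coordinates differ by a
linear combination of the vertex links $\ell(X)$. In standard coordinates we
therefore have
\[ \sum_i\lambda_i\bv(S_i)=\bv(S)+\sum_X\nu_X\,\bv(\ell(X)). \]
Since $S$ has no vertex linking component, at each vertex $X$ some triangular
coordinate of $S$ is zero. This forces $\nu_X\geq0$. Vertex links have positive
Euler characteristic, and so $\sum\lambda_i\chi(S_i)\geq\chi(S)>0$.
\end{proof}

\begin{algorithm}[3-Sphere Recognition] \label{a-sphere}
Let $\tri$ be a closed connected triangulation of a 3-manifold $M$.
\begin{enumerate}
\item If $M$ is non-orientable or $H_1(M)\neq0$, report that $M\neq S^3$.
Otherwise create a list containing only $\tri$.
\item While the list is non-empty, remove a triangulation $\tri'$ from it. Run
through the admissible vertices of $\tri'$ using Theorem~\ref{t-main}(i), and
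examine the canonical surface of each.
\begin{enumerate}[(a)]
\item If some surface has no octagons and $\chi>0$, then crush it, and add the
components of the result to the list.
\item Otherwise, if $\tri'$ has only one vertex and no surface has both
$\chi=2$ and exactly one octagon, report that $M\neq S^3$.
\end{enumerate}
\item If the list becomes empty with no report made, report that $M=S^3$.
\end{enumerate}
\end{algorithm}

\begin{theorem} \label{t-sphere}
Algorithm~\ref{a-sphere} decides whether a closed triangulation with $n$
tetrahedra represents the 3-sphere. It runs in
$\gamma^n\,\poly(n)=O(1.995^n)$ time and polynomial space.
\end{theorem}

\begin{proof}
We claim that, at the start of each pass through step~2, $M$ is a connected sum
of the manifolds on the list (where the empty sum is $S^3$). In particular,
these are all homology spheres.

In case~(a) the surface is connected and is not a vertex link. A homology sphere
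contains no projective plane, so the surface is a 2-sphere and
Theorem~\ref{t-crush} applies. The only components that crushing can delete are
3-spheres, again by homology. The claim is therefore preserved.

If case~(a) does not apply, then $\tri'$ is 0-efficient by Lemma~\ref{l-chi}. An
almost normal sphere as in Theorem~\ref{t-burton} is connected and has a
coordinate equal to one, so it is the canonical surface of an admissible vertex.
Conversely, a canonical surface with $\chi=2$ and exactly one octagon is such a
sphere. Hence case~(b) makes its report precisely when $\tri'$ is not a
3-sphere. If so, then $M$ has a summand other than $S^3$ and is not a 3-sphere
either. If not, then discarding $\tri'$ preserves the claim. This proves that
the algorithm is correct.

Each pass reduces the total number of tetrahedra on the list, and so there are
at most $n$ passes. Homology and crushing take polynomial time, as does the
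examination of each surface. We only need to store one surface at a time. The
bounds now follow from Theorem~\ref{t-main}(i).
\end{proof}

\begin{corollary} \label{c-more}
Given a triangulation with $n$ tetrahedra, each of the following can be done in
$O(1.995^n)$ time:
\begin{enumerate}[(i)]
\item if it represents a closed orientable 3-manifold, listing the prime
summands of this manifold;
\item if it is a compact triangulation of the complement of a knot in $S^3$,
deciding whether the knot is trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) we follow \cite{jr,regina}. Crush spheres as in step~2(a) until every
component is 0-efficient. If Lemma~\ref{l-chi} yields a projective plane then it
is one-sided, and we crush its double instead. The remaining components are
irreducible, and we discard the 3-spheres amongst them using
Theorem~\ref{t-sphere}. Any summands $\R P^3$, $L(3,1)$ or $S^2\times S^1$ that
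were deleted are recovered by comparing first homology groups.

For (ii) we use the algorithm of Burton and Ozlen \cite{unknot}. It runs in
polynomial time apart from at most $n$ searches. Each search takes place in a
one-vertex triangulation of the knot complement with at most $n$ tetrahedra. It
asks for a connected normal surface, other than the vertex link, with positive
Euler characteristic. These triangulations have $\beta=1$, so
Lemma~\ref{l-chi} and Theorem~\ref{t-main}(i) carry out each search in
$\gamma^n\,\poly(n)$ time.
\end{proof}

We note that Lackenby has announced a quasi-polynomial algorithm for unknot
recognition based on hierarchies, which would supersede part~(ii); see
\cite{lackenby} for related work.

\section{Further Notes} \label{s-notes}

The gap between $\gamma$ and $2$ is small, but crossing it requires information
of a different kind. If we use Lemma~\ref{l-poly} in place of
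Lemma~\ref{l-sparse}, the proof of Theorem~\ref{t-main}(i) gives the bound
$6n\cdot2^n$ for closed orientable triangulations. That argument uses only the
rank of $A$, the relation (\ref{e-zerosum}) and Lemma~\ref{l-nz}. The following
example shows that these three properties cannot give a smaller base.

\begin{example}
Let $n=2u+1$, and index both the rows and the triples by $0,\ldots,2u$. For
$i\geq1$, let row $i$ have the triple $(1,1,-2)$ in position $i$, the triple
$(-1,0,1)$ in position $0$, and zeros elsewhere. Let row $0$ have $(0,-2,2)$ in
position $0$ and $(1,-1,0)$ in every other position. These $n$ rows are
independent, and every triple sums to zero. They also satisfy the conclusion of
Lemma~\ref{l-nz}, since
\[ \omega\bigl((1,1,-2),(1,-1,0)\bigr)
   +\omega\bigl((-1,0,1),(0,-2,2)\bigr)=-2+2=0. \]
Now set $q_{0,1}=1$. For half of the indices $i\geq1$ set $q_{i,1}=1$, and for
the other half set $q_{i,2}=1$. Each such vector solves the equations, and the
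$2u$ columns with $i\geq1$ in its support are independent. We obtain
$\binom{2u}{u}=\Theta(2^n/\sqrt{n})$ admissible vertices. By
Theorem~\ref{t-main}, this matrix cannot come from a closed orientable
triangulation once $n$ is large.
\end{example}

Several questions remain open. We have not obtained a polynomial or even a
subexponential algorithm for 3-sphere recognition, and we do not expect $\gamma$
to be the true growth rate for admissible vertices. For non-orientable
triangulations we reach only base $3$, because our proof of
Lemma~\ref{l-extend} depends on an orientation. Our bounds also do not transfer
to standard coordinates, where Burton, Paix\~ao and Spreer \cite{bps} construct
closed one-vertex triangulations with $2^n$ vertex normal surfaces.

Finally, the results here concern the worst case only. We have not implemented
Algorithm~\ref{a-square}, and we make no claim that it competes in practice with
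the methods of \cite{tree,unknot}.

\end{document}
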